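# Strong traces without blow-up for conservation laws with source terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coclite, Karlsen, and Kwon showed that bounded entropy solutions of a genuinely nonlinear scalar conservation law with a source term have strong initial and boundary traces. We give a short, self-contained proof. It combines the Gauss–Green formula with one Plancherel inequality, applied after multiplication by an exponential boundary weight. No blow-up, kinetic equation, or external compactness theorem for averages is needed. We then deduce their well-posedness theorems for the Dirichlet problem and for the Degasperis–Procesi equation.

**Contents.** 1. Introduction. 2. Proof of Theorem 1.1. 3. Proof of Theorem 1.2. 4. IBVP for the Degasperis–Procesi equation.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be bounded and open, with $C^2$ boundary and outward unit normal $\hat n$. This paper concerns the equation
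$$\partial_tu+\operatorname{div}_xA(u)=S(t,x,u)\quad\text{in }Q=(0,T)\times\Omega. \tag{1.1}$$
The flux $A$ is of class $C^2$. With $a=(1,A')$, we assume the genuine nonlinearity condition
$$\{\xi\in\mathbb R:\zeta\cdot a(\xi)=0\}\ \text{ is a null set for every }\zeta\in\mathbb R^{d+1}\setminus\{0\}. \tag{1.2}$$
The source is measurable and satisfies
$$|S(t,x,u)|\le\gamma(t),\qquad |S(t,x,u)-S(t,x,v)|\le\Lambda|u-v|, \tag{1.3}$$
where $\gamma\in L^1(0,T)$. This includes the bounded sources of [4]. An *entropy solution* is a function $u\in L^\infty(Q)$ such that
$$\partial_t\eta(u)+\operatorname{div}_xq(u)\le\eta'(u)S(t,x,u)\quad\text{in }\mathcal D'(Q) \tag{1.4}$$
for every convex $\eta\in C^2$, where $q'=\eta'A'$. The choice $\eta(u)=\pm u$ gives (1.1). Initial and Dirichlet data will be prescribed on $\Gamma_0=\{0\}\times\Omega$ and $\Gamma=(0,T)\times\partial\Omega$.

The Dirichlet problem was solved for $BV$ data by Bardos, le Roux, and Nédélec [1], and for bounded data by Otto [15], whose formulation avoids traces. Vasseur [20] proved that strong traces exist under (1.2) when $S=0$. Coclite, Karlsen, and Kwon [4] added the source term. Panov [16, 17] and Kwon and Vasseur [12] treated degenerate fluxes, which we do not consider.

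These trace proofs, like the later ones in [6, 8, 9, 19], proceed by blow-up. In the scalar case one selects good boundary points and scales, rescales the equation, obtains compactness from an averaging lemma or from H-measures, and identifies the limit.

To state the result, let $\hat K$ be an open subset of $\partial\Omega$. Let $\hat\psi:[0,1]\times\hat K\to\overline\Omega$ be a $C^1$ diffeomorphism onto its image with $\hat\psi(0,x)=x$. We call $\psi(s,t,x)=(t,\hat\psi(s,x))$ a *regular deformation* of $\Sigma=(0,T)\times\hat K$. An example with $\Sigma=\Gamma$ is $\hat\psi(s,x)=x-sr_0\hat n(x)$ for small $r_0>0$. Surface measure is denoted by $\sigma$.

**Theorem 1.1.** *Assume (1.2) and (1.3), and let $u$ be an entropy solution. There is a unique $u^\tau\in L^\infty(\Gamma\cup\Gamma_0)$ such that*
$$\operatorname*{ess\,lim}_{s\to0}\int_\Sigma|u(\psi(s,y))-u^\tau(y)|\,d\sigma(y)=0$$
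*for every regular deformation $\psi$ of a set $\Sigma\subset\Gamma$, and*
$$\operatorname*{ess\,lim}_{t\to0}\int_\Omega|u(t,x)-u^\tau(0,x)|\,dx=0.$$
*For every continuous $F$, the function $F(u)$ has the trace $F(u^\tau)$ in the same sense.*

This is [4, Theorem 1.1]. Our proof, in Section 2, replaces all the steps of the blow-up method by one estimate. We subtract a fixed profile $c(\xi)$ from $\mathbf 1_{\{\xi<u\}}$ and multiply by $e^{-\rho/\varepsilon}$, where $\rho$ is the deformation parameter. The weight moves the Fourier variable $ik$ to $b+ik$, with $|b|$ of order $1/\varepsilon$. Thus there are no low frequencies, and Plancherel's theorem bounds the oscillation of $u$ at the boundary directly. The boundary is never flattened, and both traces are obtained at once.

Several ingredients are borrowed. The weak trace in Lemma 2.1 is that of Vasseur [20], and its proof is the Gauss–Green argument of Chen and Frid [2]. For $b=0$, Lemma 2.2 is a form of velocity averaging [10, 13, 18]. We prove it by an Ehrling-type argument and an interpolation in the spirit of Murat's lemma [14]. Exponential weights are familiar from Carleman estimates, and comparison with constants goes back to Kruzhkov [11]. What appears to be new is the case $b\ne0$ and its use in place of blow-up.

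Given $u_b\in L^\infty(\Gamma)$, the boundary condition of Dubois and LeFloch [7] requires that, for every convex $\eta\in C^2$,
$$\bigl[q(u^\tau)-q(u_b)-\eta'(u_b)(A(u^\tau)-A(u_b))\bigr]\cdot\hat n\ge0\quad\text{a.e. on }\Gamma. \tag{1.5}$$

**Theorem 1.2.** *Assume (1.2) and (1.3). For $u_0\in L^\infty(\Omega)$ and $u_b\in L^\infty(\Gamma)$, exactly one entropy solution has initial trace $u_0$ and satisfies (1.5). With $B=\max(\|u_0\|_\infty,\|u_b\|_\infty)$, it obeys*
$$\|u(t)\|_\infty\le B+\int_0^t\gamma(s)\,ds. \tag{1.6}$$

This is proved in Section 3. Existence follows from Lemma 2.2 and Kruzhkov's theory of the Cauchy problem, without smoothing the data.

Finally, consider the Degasperis–Procesi equation
$$u_t-u_{txx}+4uu_x=3u_xu_{xx}+uu_{xxx}\quad\text{in }(0,T)\times(0,1),$$
with $u(0,\cdot)=u_0$, $u(t,i)=g_i(t)$, and $u_x(t,i)=h_i(t)$ for $i=0,1$. As in [4], an entropy solution of this problem is a bounded function $u$ that solves
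$$u_t+(u^2/2)_x=-P^u_x \tag{1.7}$$
in the sense of Theorem 1.2, with data $u_0,g_0,g_1$, where
$$P^u-P^u_{xx}=\tfrac32u^2,\qquad P^u_x(t,i)=p_i(t):=-g_i'(t)-g_i(t)h_i(t). \tag{1.8}$$

**Theorem 1.3.** *If $u_0\in L^\infty(0,1)$, $g_i\in H^1(0,T)$, and $h_i\in L^\infty(0,T)$, this problem has exactly one entropy solution.*

The proof is in Section 4.

## 2. Proof of Theorem 1.1

Write $z=(t,x)$. In this section $\nabla$ and $\operatorname{div}$ act in $z$. Fix $L>\|u\|_\infty$ and let $I=(-L,L)$. For a function $w$ of $\xi\in I$, and possibly of other variables, set
$$\langle w\rangle=\int_Iw\,d\xi,\qquad w_j=\langle\xi^ja(\xi)w\rangle\quad(j=0,1,2,\dots).$$
Let $f(z,\xi)=\mathbf 1_{\{\xi<u(z)\}}$. Then
$$u=\langle f\rangle-L,\qquad u^2=\langle2\xi f\rangle+L^2. \tag{2.1}$$

Let $\psi$ be a regular deformation of $\Sigma\subset\Gamma$, or let $\Sigma=\Gamma_0$ and $\psi(s,0,x)=(sT,x)$. The set $V=\psi([0,1)\times\Sigma)$ is relatively open in $\overline Q$. Functions in $C^1_c(V)$ are $C^1$ up to $\Sigma$ and need not vanish there.

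Define $\rho\in C^1(V)$ by $\rho(\psi(s,y))=s$. In these coordinates $dz=J(s,y)\,ds\,d\sigma(y)$, with $J$ continuous and positive. If $J_0=J(0,\cdot)$ and $n$ is the outward unit normal of $Q$, then
$$J_0\nabla\rho=-n\quad\text{on }\Sigma. \tag{2.2}$$

### 2.1. Weak boundary trace

**Lemma 2.1.** *Each $\mu_j:=\operatorname{div}f_j$ is a measure on $Q$, with $|\mu_j|(K\cap Q)<\infty$ for every compact $K\subset V$. There is a function $f^\tau:\Sigma\times I\to[0,1]$, independent of $\psi$, such that*
$$\operatorname*{ess\,lim}_{s\to0}f(\psi(s,\cdot),\cdot)=f^\tau\quad\text{weakly-}\star\text{ in }L^\infty(\Sigma\times I), \tag{2.3}$$
$$\int_Qf_j\cdot\nabla\varphi\,dz+\int_Q\varphi\,d\mu_j=\int_\Sigma\varphi\,f^\tau_j\cdot n\,d\sigma\qquad\text{for all }\varphi\in C^1_c(V). \tag{2.4}$$

*Proof.* Let $\eta\in C^2$ be convex and $E=(\eta(u),q(u))$. By (1.4), $\operatorname{div}E=\eta'(u)S-\mu$ for a measure $\mu\ge0$ on $Q$. Test this identity with $\varphi\,\beta(\rho)$, where $\beta\in C^1_c(0,1)$ approximates $\mathbf 1_{(s,1)}$. For a.e. $s$ we get
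$$\int_{\{\rho>s\}}E\cdot\nabla\varphi\,dz+\int_{\{\rho>s\}}\varphi\,d(\operatorname{div}E)=-\int_\Sigma(\varphi E\cdot\nabla\rho)(\psi(s,y))\,J(s,y)\,d\sigma. \tag{2.5}$$
The right side is bounded in $s$. Hence $\int_Q\varphi\,d\mu<\infty$ for $\varphi\ge0$.

Up to a constant vector, $f_j$ is the field $E$ associated with $\xi^{j+1}/(j+1)$, which is a difference of convex $C^2$ functions. This proves the first assertion, and (2.5) holds with $f_j$ in place of $E$. Let $s\to0$ in (2.5) and use (2.2). We find that
$$\operatorname*{ess\,lim}_{s\to0}\int_\Sigma\int_If(\psi(s,y),\xi)\,\Phi(y,\xi)\,d\xi\,d\sigma \tag{2.6}$$
exists for $\Phi=\varphi(y)\,\xi^j\,a(\xi)\cdot n(y)$ and equals the left side of (2.4).

These functions $\Phi$ span a dense subspace of $L^1(\Sigma\times I)$. Indeed, suppose $w\in L^\infty$ annihilates them. Then for a.e. $y$ the function $w(y,\cdot)\,a\cdot n(y)$ is orthogonal to all polynomials, and (1.2) gives $w=0$. Since $0\le f\le1$, the limit (2.6) therefore exists for every $\Phi\in L^1$ and is represented by a function $0\le f^\tau\le1$. This proves (2.3) and (2.4).

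By the same density argument, (2.4) determines $f^\tau$, even if $\varphi$ is restricted to a smaller neighborhood of $\Sigma$. The left side of (2.4) does not involve $\psi$, so $f^\tau$ does not depend on $\psi$. ∎

Define
$$u^\tau=\langle f^\tau\rangle-L,\qquad D=\langle2\xi f^\tau\rangle+L^2-(u^\tau)^2.$$
By (2.1) and (2.3), for every $\kappa\in L^\infty(\Sigma)$,
$$\operatorname*{ess\,lim}_{s\to0}\bigl(u(\psi(s,\cdot))-\kappa\bigr)^2=D+(u^\tau-\kappa)^2\quad\text{weakly-}\star. \tag{2.7}$$
The choice $\kappa=u^\tau$ shows that $D\ge0$, and that the trace is strong if $D=0$.

### 2.2. Strong boundary trace

We use the unitary Fourier transform in $z$, and write $\|\cdot\|_{\mathcal M}$ for the total variation of a measure on $\mathbb R^{d+1}$.

**Lemma 2.2.** *For every $\delta>0$ there are $m\in\mathbb N$ and $C_\delta>0$ with the following property. Let $W:\mathbb R^{d+1}\times I\to[-1,1]$ be measurable with bounded support. Let $b\in\mathbb R^{d+1}$ and $R>0$ satisfy $|b|\le R$, and suppose that the distributions $\lambda_j=\operatorname{div}W_j+b\cdot W_j$ are measures. Then*
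$$\int_{|b|^2+|k|^2\ge R^2}|\widehat{\langle W\rangle}(k)|^2\,dk\le\delta\|W\|_2^2+\frac{C_\delta}R\sum_{j=0}^m\|\lambda_j\|_{\mathcal M}. \tag{2.8}$$
*If $R=|b|$, the left side is $\|\langle W\rangle\|_2^2$.*

*Proof.* We first claim that, for some $m$, all $w\in L^2(I;\mathbb C)$ and all unit vectors $\zeta\in\mathbb C^{d+1}$ satisfy
$$|\langle w\rangle|^2\le\delta\|w\|_2^2+m\sum_{j=0}^m|\zeta\cdot w_j|^2. \tag{2.9}$$
Here the dot product is bilinear. If the claim fails, then for each $m$ there are $w^m$ and a unit vector $\zeta^m$ with
$$\langle w^m\rangle=1,\qquad\|w^m\|_2^2\le1/\delta,\qquad|\zeta^m\cdot w^m_j|^2\le1/m\quad(j\le m).$$
Along a subsequence, $w^m\rightharpoonup w$ and $\zeta^m\to\zeta$. Then $\langle w\rangle=1$, while $(\zeta\cdot a)w$ is orthogonal to all polynomials and so vanishes. But $\zeta\cdot a\ne0$ a.e., by (1.2) applied to the real or imaginary part of $\zeta$. Thus $w=0$, a contradiction.

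By mollification we may assume that $W$ is smooth in $z$. Apply (2.9) to $w=\widehat W(k,\cdot)$ and $\zeta=(b+ik)/|b+ik|$. We have $(b+ik)\cdot\widehat W_j=\widehat\lambda_j$, and $2|b+ik|^2\ge R^2+|k|^2$ on the region of integration. By Plancherel's theorem, the left side of (2.8) is at most
$$\delta\|W\|_2^2+2m\sum_{j=0}^m\int\frac{|\widehat\lambda_j|^2}{R^2+|k|^2}\,dk=\delta\|W\|_2^2+2m\sum_{j=0}^m\int\lambda_j\,(G*\lambda_j)\,dz,$$
where $G$ is the kernel of $(R^2-\Delta)^{-1}$.

In terms of the heat kernel $H_s$, we have $G=\int_0^\infty e^{-R^2s}H_s\,ds$. Hence $\|G\|_1=R^{-2}$ and $\|\nabla G\|_1\le C/R$. Moving the divergence in $\lambda_j$ onto $G$ gives
$$\|G*\lambda_j\|_\infty\le\bigl(\|\nabla G\|_1+|b|\,\|G\|_1\bigr)\|W_j\|_\infty\le C_j/R.$$
This proves (2.8). ∎

*Proof of Theorem 1.1.* Fix $\delta>0$, a vector $\nu\ne0$, a measurable profile $c:I\to[0,1]$, and $\theta\in C^1_c(V)$ with $0\le\theta\le1$. For $\varepsilon>0$ put
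$$\omega=\theta e^{-\rho/\varepsilon},\qquad W(z,\xi)=\omega(z)\bigl(f(z,\xi)-c(\xi)\bigr)\quad\text{for }z\in V\cap Q,$$
and let $W=0$ elsewhere. Then $\langle W\rangle=\omega(u-\kappa)$ with $\kappa=\langle c\rangle-L$.

Apply (2.4) to $\omega\varphi$, where $\varphi\in C_c^\infty(\mathbb R^{d+1})$, and subtract the divergence theorem for the constant vector $c_j$. This gives, in $\mathcal D'(\mathbb R^{d+1})$,
$$\operatorname{div}W_j+\frac\nu\varepsilon\cdot W_j=e^{-\rho/\varepsilon}\bigl(\theta\mu_j+(f_j-c_j)\cdot\nabla\theta\bigr)\big|_Q+\frac{\nu-\nabla\rho}\varepsilon\cdot W_j-\theta\,(f^\tau_j-c_j)\cdot n\;\sigma|_\Sigma. \tag{2.10}$$

As $\varepsilon\to0$, the measures $\varepsilon^{-1}e^{-s/\varepsilon}ds$ concentrate at $s=0$. Since $dz=J\,ds\,d\sigma$, it follows from (2.7) that
$$\frac{\|\langle W\rangle\|_2^2}\varepsilon\to\frac12\int_\Sigma\theta^2\bigl(D+(u^\tau-\kappa)^2\bigr)J_0\,d\sigma.$$
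Likewise,
$$\frac{\|W\|_2^2}\varepsilon\le\frac{2L}\varepsilon\int_Q\omega^2\,dz\to L\int_\Sigma\theta^2J_0\,d\sigma.$$

Now consider the three terms on the right of (2.10). The total variation of the first tends to zero by dominated convergence, because $\rho>0$ on $V\cap Q$. That of the second is at most
$$\frac{C_j}\varepsilon\int_Q\omega\,|\nu-\nabla\rho|\,dz\to C_j\int_\Sigma\theta\,|\nu-\nabla\rho|\,J_0\,d\sigma.$$
That of the third is at most $C_j\int_\Sigma\theta\,\langle|f^\tau-c|\rangle\,d\sigma$.

Use Lemma 2.2 with $b=\nu/\varepsilon$ and $R=|b|$, divide by $\varepsilon$, and let $\varepsilon\to0$. We obtain
$$\int_\Sigma\theta^2DJ_0\,d\sigma\le2L\delta\int_\Sigma\theta^2J_0\,d\sigma+\frac{C'_\delta}{|\nu|}\int_\Sigma\theta\Bigl(|\nu-\nabla\rho|\,J_0+\langle|f^\tau-c|\rangle\Bigr)d\sigma,$$
where $C'_\delta$ does not depend on $\theta$, $\nu$, or $c$. Letting $\theta|_\Sigma$ decrease to the indicator of an arbitrary compact set, we conclude that, for a.e. $y\in\Sigma$,
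$$D(y)\le2L\delta+\frac{C'_\delta}{|\nu|}\left(|\nu-\nabla\rho(y)|+\frac{\|f^\tau(y,\cdot)-c\|_{L^1(I)}}{J_0(y)}\right). \tag{2.11}$$

Outside a single null set, (2.11) holds for all $(\nu,c)$ in a countable dense subset of $(\mathbb R^{d+1}\setminus\{0\})\times L^1(I;[0,1])$. For such a point $y$, let $\nu\to\nabla\rho(y)\ne0$ and $c\to f^\tau(y,\cdot)$. This gives $D(y)\le2L\delta$. Since $\delta$ is arbitrary, $D=0$ a.e.

By (2.7), $u(\psi(s,\cdot))$ converges essentially to $u^\tau$ in $L^2(\Sigma)$, hence in $L^1(\Sigma)$. The limit is independent of $\psi$ by Lemma 2.1, and its uniqueness is immediate. The statement about $F(u)$ follows from the uniform continuity of $F$ on $[-L,L]$. ∎

## 3. Proof of Theorem 1.2

We use two classical facts about entropy solutions with a given source $F(t,x)$, due to Kruzhkov [11]; see also [5]. Set $\Phi(u,v)=\operatorname{sgn}(u-v)(A(u)-A(v))$.

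**(K1)** Bounded entropy solutions $u,v$ on an open set, with locally integrable sources $F,\tilde F$, satisfy
$$\partial_t|u-v|+\operatorname{div}_x\Phi(u,v)\le|F-\tilde F|.$$

**(K2)** If $u_0\in L^1\cap L^\infty(\mathbb R^d)$ and $\int_0^T(\|F(t)\|_1+\|F(t)\|_\infty)\,dt<\infty$, the Cauchy problem on $\mathbb R^d$ has a bounded entropy solution in $C([0,T];L^1)$. Two such solutions with the same initial value satisfy $\|u(t)-v(t)\|_1\le\int_0^t\|F-\tilde F\|_1\,ds$.

### 3.1. Existence proof

Put $L=1+B+\|\gamma\|_1$ and $M=1+\max_{|\xi|\le L}|A'(\xi)|$, and write $[v]_L$ for the truncation of $v$ to $[-L,L]$. Let $r(x)=\operatorname{dist}(x,\Omega)$. Choose $r_0>0$ so small that the nearest-point projection $\pi$ onto $\partial\Omega$ is $C^1$ on the exterior collar $U=\{0<r<r_0\}$. Set $w(t,x)=u_b(t,\pi(x))$ for $x\in U$.

Consider the penalized Cauchy problem on $\mathbb R^d$,
$$\partial_tu^\varepsilon+\operatorname{div}_xA(u^\varepsilon)=\mathbf 1_\Omega S(t,x,u^\varepsilon)+\frac M\varepsilon\mathbf 1_U\bigl(w-[u^\varepsilon]_L\bigr),\qquad u^\varepsilon(0)=\mathbf 1_\Omega u_0. \tag{3.1}$$
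The right side is Lipschitz in $u^\varepsilon$, so (K2) and Picard iteration give an entropy solution in $C([0,T];L^1)$.

For the entropy $\eta(v)=((|v|-B)^+)^p$ with $p\ge3$, the penalty term contributes a nonpositive amount. Hence $Y(t)=\int\eta(u^\varepsilon(t))\,dx$ satisfies $Y(0)=0$ and
$$Y'\le p\,\gamma\,|\Omega|^{1/p}\,Y^{1-1/p}.$$
Integrating and letting $p\to\infty$ gives (1.6) for $u^\varepsilon$. In particular the truncation is inactive.

**Compactness.** Let $\theta\in C^1_c(Q)$ with $0\le\theta\le1$, and let $W=\theta\,\mathbf 1_{\{\xi<u^\varepsilon\}}$. Testing (1.4) with $\theta$ bounds the $\theta$-weighted entropy dissipation uniformly in $\varepsilon$. Thus each $\|\operatorname{div}W_j\|_{\mathcal M}$ is bounded in $\varepsilon$. Lemma 2.2 with $b=0$ gives
$$\lim_{R\to\infty}\sup_\varepsilon\int_{|k|\ge R}|\widehat{\langle W\rangle}|^2\,dk=0.$$
By the Riesz–Kolmogorov criterion, the family $\langle W\rangle=\theta(u^\varepsilon+L)$ is relatively compact in $L^2$. A subsequence of $u^\varepsilon$ therefore converges a.e. in $Q$ to a function $u$, which satisfies (1.4) and (1.6).

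**The data.** For convex $\eta\in C^2$ and $|\kappa|\le L$, put
$$\eta_\kappa(v)=\eta(v)-\eta(\kappa)-\eta'(\kappa)(v-\kappa),\qquad q_\kappa(v)=\int_\kappa^v\eta_\kappa'A'\,d\xi.$$
Then $|q_\kappa|\le M\eta_\kappa$ on $[-L,L]$.

We derive Otto's form of the boundary inequality, using an exterior version of his boundary-layer weight [15]. Test the entropy inequality of (3.1) for $\eta_\kappa$ with $\varphi e^{-r/\varepsilon}$, where $0\le\varphi\in C^1_c([0,T)\times\{r<r_0\})$. The terms containing $1/\varepsilon$ are supported in $U$. Their sum is $\varepsilon^{-1}\varphi e^{-r/\varepsilon}$ times
$$-q_\kappa(u^\varepsilon)\cdot\nabla r+M\eta_\kappa'(u^\varepsilon)(w-u^\varepsilon)\le M\eta_\kappa(u^\varepsilon)+M\bigl(\eta_\kappa(w)-\eta_\kappa(u^\varepsilon)\bigr)=M\eta_\kappa(w).$$
Since $w$ is constant along normals, the limit $\varepsilon\to0$ gives
$$\int_Q\bigl(\eta_\kappa(u)\varphi_t+q_\kappa(u)\cdot\nabla_x\varphi+\eta_\kappa'(u)S\varphi\bigr)dz+\int_\Omega\eta_\kappa(u_0)\varphi(0,x)\,dx+M\int_\Gamma\eta_\kappa(u_b)\varphi\,d\sigma\ge0.$$

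Multiply $\varphi$ by $(1-\operatorname{dist}(x,\partial\Omega)/s)^+$ or by $(1-t/s)^+$, and let $s\to0$. Theorem 1.1 yields
$$q_\kappa(u^\tau)\cdot\hat n+M\eta_\kappa(u_b)\ge0\ \text{ a.e. on }\Gamma,\qquad\eta_\kappa(u^\tau)\le\eta_\kappa(u_0)\ \text{ a.e. on }\Gamma_0.$$
These hold simultaneously for all rational $\kappa\in[-L,L]$, hence by continuity for all $\kappa\in[-L,L]$. Taking $\kappa=u_b$ in the first gives (1.5). Taking $\kappa=u_0$ and $\eta(v)=v^2$ in the second gives $u^\tau=u_0$ on $\Gamma_0$.

### 3.2. Uniqueness proof

With strong traces available, the argument of [1] applies. Let $u,v$ be solutions with the same data and with sources $S,\tilde S$. Condition (1.5) can be written as
$$\int_{u_b}^{u^\tau}\bigl(\eta'(\xi)-\eta'(u_b)\bigr)A'(\xi)\cdot\hat n\,d\xi\ge0.$$
Use $\eta(\xi)=((\xi-\kappa)^2+1/\ell)^{1/2}$ with $\kappa$ rational, and let $\ell\to\infty$ through the integers. By continuity in $\kappa$, a.e. on $\Gamma$ we get
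$$\Phi(u^\tau,\kappa)\cdot\hat n\ge0\quad\text{for all }\kappa\text{ between }u^\tau\text{ and }u_b.$$
The same holds for $v$. Choosing $\kappa$ to be the median of $u^\tau,v^\tau,u_b$, we obtain
$$\Phi(u^\tau,v^\tau)\cdot\hat n=\Phi(u^\tau,\kappa)\cdot\hat n+\Phi(v^\tau,\kappa)\cdot\hat n\ge0.$$

Integrate (K1) against $\min(1,\operatorname{dist}(x,\partial\Omega)/s)$ and let $s\to0$. Theorem 1.1 identifies the initial and boundary terms. For a.e. $t$ it follows that
$$\|u(t)-v(t)\|_{L^1(\Omega)}\le\int_0^t\int_\Omega|S(s,x,u)-\tilde S(s,x,v)|\,dx\,ds. \tag{3.2}$$
If $S=\tilde S$, then (1.3) and Gronwall's inequality give $u=v$. This proves Theorem 1.2. ∎

## 4. IBVP for the Degasperis–Procesi equation

The flux $u^2/2$ satisfies (1.2), and $p_0,p_1\in L^2(0,T)$. The Neumann Green's function of $1-\partial_x^2$ on $(0,1)$ has a bounded derivative. Hence, at each time,
$$\|P^u_x\|_\infty\le C\bigl(\|u\|_2^2+|p_0|+|p_1|\bigr),\qquad\|P^u_x-P^v_x\|_\infty\le C\|u^2-v^2\|_1. \tag{4.1}$$

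The next estimate uses the energy functional of [3, 4]. We apply it directly to entropy solutions.

**Lemma 4.1.** *There is a constant $K$, depending only on $T$ and the data, such that every entropy solution of (1.7)–(1.8) on an interval $(0,t_0)\subset(0,T)$ satisfies $\|u(t)\|_2\le K$ for a.e. $t<t_0$.*

*Proof.* Put $P=P^u$, $\omega=(1-x)g_0+xg_1$, and $v=u-\omega$. Let $\theta$ solve $4\theta-\theta_{xx}=v$ with $\theta=0$ at $x=0,1$. Since $0\le\int v\theta\le\frac14\|v\|_2^2$, the quantity
$$\mathcal E=\frac12\int_0^1(v^2-3v\theta)\,dx$$
lies between $\frac18\|v\|_2^2$ and $\frac12\|v\|_2^2$.

The entropy inequality for $u^2/2$, combined with (1.7) multiplied by $\omega$, gives
$$\Bigl(\frac{v^2}2\Bigr)_t+\Bigl(\frac{u^3}3-\frac{\omega u^2}2\Bigr)_x\le-\frac{\omega_xu^2}2-v(P_x+\omega_t).$$
For this entropy, (1.5) says that $(u^3/3-g_iu^2/2+g_i^3/6)\,\hat n\ge0$ at $x=i$, where $u$ denotes the trace. Therefore, in the sense of distributions,
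$$\frac d{dt}\int\frac{v^2}2\le\frac{g_1^3-g_0^3}6-\int\Bigl(\frac{\omega_xu^2}2+v(P_x+\omega_t)\Bigr).$$

By (1.7), $v_t\in L^2(0,t_0;H^{-1})$. Hence
$$\frac d{dt}\int\frac{v\theta}2=\int\Bigl(\frac{u^2}2\theta_x-(P_x+\omega_t)\theta\Bigr).$$
Moreover, by (1.8) and the equation for $\theta$,
$$P_x(v-3\theta)+\tfrac32u^2\theta_x=(P\theta-P_x\theta_x)_x.$$
Combining these three relations, we obtain
$$\mathcal E'\le\frac{g_1^3-g_0^3}6-\int\Bigl(\frac{\omega_xu^2}2+\omega_t(v-3\theta)\Bigr)+p_1\theta_x(t,1)-p_0\theta_x(t,0).$$

The functions $g_i$ are bounded, and $\|\theta\|_{W^{1,\infty}}\le C\|v\|_2$. Thus
$$\mathcal E'\le C\bigl(1+\mathcal E+|g_0'|^2+|g_1'|^2+p_0^2+p_1^2\bigr).$$
The initial value is attained strongly, so Gronwall's inequality completes the proof. ∎

*Proof of Theorem 1.3.* Uniqueness follows from (3.2), (4.1), and Gronwall's inequality.

For existence, take $C$ from (4.1) and set
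$$R=1+B+C\int_0^T\bigl(K^2+|p_0|+|p_1|\bigr)dt.$$
For $v\in L^\infty(0,T;L^1(0,1))$, let $\mathcal Tv$ be the solution given by Theorem 1.2 with source $-P_x^{[v]_R}$. By (3.2) and (4.1),
$$\|\mathcal Tv(t)-\mathcal T\tilde v(t)\|_1\le2CR\int_0^t\|v-\tilde v\|_1\,ds.$$
Some iterate of $\mathcal T$ is therefore a contraction, and $\mathcal T$ has a fixed point $u$. By (1.6),
$$\|u(t)\|_\infty\le\beta(t):=B+\int_0^t\|P_x^{[u]_R}\|_\infty\,ds.$$

If $\beta(t_0)\le R$, the truncation is inactive on $(0,t_0)$. Lemma 4.1 and (4.1) then give $\beta(t_0)\le R-1$. Since $\beta$ is continuous and $\beta(0)<R$, it never reaches $R$. Hence $[u]_R=u$, and $u$ is the required solution. ∎
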